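\documentclass[aps,prd,a4paper,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Cores with coupling-dependent exponents in quadratic gravity\\ and their asymptotically flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the static spherically symmetric vacuum solutions of quadratic gravity with indicial structure $(s_*,2-3s_*)$, whose exponents depend on the ratio $\omega=\alpha/(3\beta)$. They were known as formal series with one physical parameter, for a countable set of values of $\omega$, and subject to an unproved arithmetic condition. We prove that they exist for every real $\omega>1/4$, that they are given by convergent expansions, and that they carry exactly three physical parameters. This count assumes only the leading behaviour of the metric. We also show that the arithmetic condition always holds. Finally, for every non-tachyonic model with $\omega\geqslant1$ and every sufficiently large mass, we prove that the family contains a horizonless, asymptotically flat solution.
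\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem fails in quadratic gravity, the renormalizable theory~\cite{Stelle77} with action
\begin{equation}
S=\int \rd^4x\,\sqrt{-g}\,\left(\gamma R+\beta R^2-\alpha\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\right).
\label{action}
\end{equation}
Its static spherically symmetric vacua are usually labelled by the exponents $(s,t)$ in $g^{\bar r\bar r}\sim\bar r^{\,s}$ and $g_{tt}\sim\bar r^{\,t}$, where $\bar r$ is the area radius. Stelle found the families $(0,0)$, $(-1,-1)$ and $(-2,2)$ at the origin~\cite{Stelle78}. L\"u, Perkins, Pope and Stelle later noticed that $(s_*,2-3s_*)$, with $s_*$ a negative integer, is also possible if~\cite{LPPS}
\begin{equation}
\omega\equiv\frac{\alpha}{3\beta}=\frac{(s_*^2-2s_*+2)^2}{s_*^4}.
\end{equation}

The most complete study of this last family is due to Giacchini and Kol\'a\v{r}~\cite{GK}. In the modified Schwarzschild coordinates
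\begin{equation}
\rd s^2=-H(r)\,\rd t^2+\frac{\rd r^2}{H(r)}+F^2(r)\,\rd\Omega^2,
\label{metric}
\end{equation}
the family is characterised by
\begin{equation}
F=f_0\Delta^{\sigma}[1+o(1)],\qquad H=h_0\Delta^{\tau}[1+o(1)],\qquad \sigma=\tfrac32-\tau,\qquad 1<\tau<2,
\label{leading}
\end{equation}
as $\Delta\equiv r-r_0\to0^+$. For rational $\tau=p/q\neq3/2$ they constructed formal series in $\Delta^{1/q}$ with one physical parameter. The corresponding models are dense in $\omega>1$, where the solutions describe a singular core, and in $1/4<\omega<1$, where they describe a singular boundary. The construction requires that a certain Diophantine equation have no solution, which was checked numerically for $p<5000$. Irrational exponents and a possible enlargement of the family were left as open questions, and convergence was not addressed.

Two related exact solutions are known for $\gamma=0$. Barrow and Hervik found Kasner-like Bianchi~I cosmologies for $\omega>1/4$, and observed that they are saddle points of a dynamical system~\cite{BH}. The axisymmetric ones are the time-dependent, planar counterparts of the leading term of~\eqref{leading}. For $\omega=1$ there is also a Kundt solution with constant $F$ and $H\propto\Delta^{3/2}$~\cite{Kundt}. As for global solutions, asymptotically flat metrics with other types of core have been explored numerically~\cite{HoldomRen,Daas,SZ}, and a non-Schwarzschild black hole, which has $R=0$, was recently obtained by a computer-assisted proof~\cite{GJ}. We know of no earlier result, analytical or numerical, that joins~\eqref{leading} to an asymptotically flat region.

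In this paper we find all the solutions that obey~\eqref{leading}. They exist precisely for $\omega>1/4$, have convergent expansions, and depend on three physical parameters. The two new parameters multiply powers of $\Delta$ that are irrational whenever $\tau$ is rational, so no Puiseux ansatz could detect them. They are also what makes asymptotic flatness possible: we prove that for all $\omega\geqslant1$ and $\gamma/\beta>0$ the family contains asymptotically flat solutions of every sufficiently large mass. We first write the field equations as a polynomial dynamical system. Then we construct the family, compare it with the series of~\cite{GK}, and solve the global problem. Throughout, $\alpha,\beta\neq0$ and $f_0,h_0>0$.

\section{Field equations in conformal coordinates}
\label{Sec2}

Because of the Weyl term it is useful to factor out a conformal scale, as is done in the conformal-to-Kundt approach~\cite{Podolsky}. We choose
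\begin{equation}
\rd s^2=e^{2\varphi(x)}\left(-e^{4\psi(x)}\rd t^2+\rd x^2+e^{-2\psi(x)}\rd\Omega_k^2\right),
\label{conf}
\end{equation}
where $\rd\Omega_k^2$ has constant curvature $k$. Our interest is in $k=1$; the values $k=0,-1$ have an auxiliary role. The relation to~\eqref{metric} is
\begin{equation}
F=e^{\varphi-\psi},\qquad H=e^{2\varphi+4\psi},\qquad \rd r=e^{2\varphi+2\psi}\rd x=(FH)^{2/3}\rd x .
\label{dict}
\end{equation}
Let a prime denote $\rd/\rd x$, set $m^2=\gamma/(6\beta)$, and define
\begin{equation}
u=\varphi',\quad v=\psi',\quad \kappa=\tfrac{k}{3}e^{2\psi},\quad \eta=m^2e^{2\varphi},\quad
X=u'+u^2+v^2-\kappa,\quad Y=v'+2v^2-\kappa .
\end{equation}
Then $R=-6e^{-2\varphi}X$ and $C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=12e^{-4\varphi}Y^2$. The action~\eqref{action} reduces to the Lagrangian $36\beta L$, with
\begin{equation}
L=X^2-\omega Y^2-\eta X .
\end{equation}
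By symmetric criticality~\cite{FelsTorre}, the field equations are the Euler--Lagrange equations of $L$ together with the vanishing of its energy, which is the equation for $g_{xx}$. Writing $2P$ and $-2Q$ for the Ostrogradsky momenta conjugate to $\varphi$ and $\psi$, we obtain
\begin{equation}
\begin{aligned}
u'&=X-u^2-v^2+\kappa, &\qquad v'&=Y-2v^2+\kappa,\\
X'&=2uX-P, & \omega Y'&=4\omega vY+(\eta-2X)v-Q,\\
P'&=-\eta X, & Q'&=\kappa\,(2X-2\omega Y-\eta),\\
\eta'&=2u\eta, & \kappa'&=2v\kappa,
\end{aligned}
\label{sys}
\end{equation}
with the conserved constraint
\begin{equation}
\mathcal E\equiv2Pu-2Qv+X^2-\omega Y^2-(2X-\eta)(u^2+v^2-\kappa)+2\omega Y(2v^2-\kappa)=0 .
\label{constraint}
\end{equation}
We denote the eight variables collectively by $z$. The system is invariant under $x\to x/\chi$ if each variable of weight $n$ is multiplied by $\chi^n$. Here $u,v$ have weight 1, $X,Y,\kappa,\eta$ have weight 2, and $P,Q$ have weight 3. This symmetry is the residual freedom to rescale $r$ and $t$ in~\eqref{metric}.

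\section{The family $(s_*,2-3s_*)$ for all $\omega>1/4$}
\label{Sec3}

\emph{The equilibrium.} The equilibria of~\eqref{sys} with $\kappa=\eta=0$ have $X=u^2+v^2$, $Y=2v^2$, $P=2uX$ and $Q=8\omega v^3-2vX$, so that $\mathcal E=3(X^2-\omega Y^2)$. One with $u,v>0$ satisfies the constraint only if $u^2=(2\sqrt\omega-1)v^2$, which requires $\omega>1/4$. For these models we define
\begin{equation}
\mu=\sqrt{2\sqrt\omega-1},\qquad \rho=2\sqrt\omega=1+\mu^2 .
\end{equation}
After a rescaling the equilibrium is
\begin{equation}
z_*:\qquad u=\mu,\quad v=1,\quad X=\rho,\quad Y=2,\quad P=P_*\equiv2\mu\rho,\quad Q=Q_*\equiv8\omega-2\rho=2\mu^2\rho .
\end{equation}
It is the static version of the Barrow--Hervik solution. By~\eqref{dict} it corresponds to the exponents
\begin{equation}
\tau=\frac{\mu+2}{\mu+1},\qquad \sigma=\frac{\mu-1}{2(\mu+1)}=\frac32-\tau,\qquad s_*=\frac{2}{1-\mu}\quad(\mu\neq1).
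\label{exps}
\end{equation}

The linearisation at $z_*$ is block triangular. The variables $\kappa,\eta$ give the eigenvalues $2$ and $2\mu$, and $P,Q$ give a double zero. In the remaining block, eliminating $\delta u$ and $\delta Y$ from a mode $e^{\lambda x}$ leaves
\begin{equation*}
(\lambda^2-6\rho+4)\,\delta X=-4\rho\,\delta v,\qquad [\omega(\lambda^2-24)+2\rho]\,\delta v=-2\,\delta X .
\end{equation*}
Hence $(\lambda^2-6\rho+4)(\lambda^2-24+8/\rho)=32/\rho$, that is,
\begin{equation}
\lambda^4-\Sigma\lambda^2+144\mu^2=0,\qquad \Sigma=6\rho+20-\frac8\rho=\frac{2(3\mu^4+16\mu^2+9)}{1+\mu^2}.
\label{char}
\end{equation}
The factored form shows that the two roots $\lambda^2$ are real and distinct. Their sum and product are positive, so the eigenvalues are $\pm\lambda_+$ and $\pm\lambda_-$, with $0<\lambda_-<\lambda_+$. We set
\begin{equation}
\nu_\pm=\frac{\lambda_\pm}{2(1+\mu)}=\frac{\sqrt{\Sigma+24\mu}\pm\sqrt{\Sigma-24\mu}}{4(1+\mu)} .
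\label{nu}
\end{equation}

The four positive eigenvalues define a four-dimensional analytic unstable manifold $W$~\cite{CFL}. It consists of the orbits that tend exponentially to $z_*$ as $x\to-\infty$, and $\mathcal E=0$ on it by conservation. In fact, \emph{every} orbit that tends to $z_*$ lies in $W$. Along such an orbit $\kappa$ and $\eta$ decay exponentially, hence so do $P-P_*$ and $Q-Q_*$. The other four variables then obey a hyperbolic system with exponentially small forcing, and also converge exponentially.

\emph{Convergent expansions.} For $z\in W$ near $z_*$, integrate along the orbit with $z(0)=z$ to define
\begin{equation}
J=\int_{-\infty}^0 e^{2\int_0^x(u+v)}\,\rd x,\qquad
\ln\mathcal F=\int_{-\infty}^0\Big(u-v-\frac{\sigma}{J}\Big)\rd x,\qquad
\ln\mathcal H=\int_{-\infty}^0\Big(2u+4v-\frac{\tau}{J}\Big)\rd x .
\label{JFH}
\end{equation}
We have $J(z_*)=1/(2+2\mu)$, so the last two integrands vanish at $z_*$. All three integrals converge uniformly in a complex neighbourhood of $z_*$ in $W$, and therefore define analytic functions. By~\eqref{dict}, $\Delta=e^{2\varphi+2\psi}J$, so $\Delta\,\rd/\rd\Delta=J\,\rd/\rd x$. It follows that $F/(\Delta^\sigma\mathcal F)$ and $H/(\Delta^\tau\mathcal H)$ are constants, which we call $f_0$ and $h_0$.

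With $\ln\Delta$ as the independent variable, the flow on $W$ is analytic and has the eigenvalues $\tau-1$, $2-\tau$, $\nu_-$ and $\nu_+$. The analytic functions
\begin{equation}
\zeta_1\equiv3\kappa J^2\mathcal F^2\mathcal H=\frac{\Delta^{\tau-1}}{f_0^2h_0},\qquad
\zeta_2\equiv\eta J^2\mathcal H=\frac{m^2\Delta^{2-\tau}}{h_0},
\label{zeta12}
\end{equation}
evaluated here for $k=1$, already obey linear equations. Their differentials at $z_*$ are independent.

The Poincar\'e--Dulac theorem~\cite{Arnold} states that an analytic vector field whose eigenvalues are all positive is analytically equivalent to a polynomial one that contains only resonant monomials. Components that are already linear need not be changed. Thus $\zeta_{1,2}$ can be completed to analytic coordinates $(\zeta_1,\zeta_2,\zeta_-,\zeta_+)$ on $W$ in which
\begin{equation}
\Delta\frac{\rd\zeta_-}{\rd\Delta}=\nu_-\zeta_-+\Pi_-(\zeta_1,\zeta_2),\qquad
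\Delta\frac{\rd\zeta_+}{\rd\Delta}=\nu_+\zeta_++\Pi_+(\zeta_1,\zeta_2,\zeta_-).
\end{equation}
The polynomials $\Pi_-$ and $\Pi_+$ contain only monomials $\zeta_1^i\zeta_2^j$ and $\zeta_1^i\zeta_2^j\zeta_-^n$ such that, respectively,
\begin{equation}
\lambda_-=2i+2\mu j,\qquad \lambda_+=2i+2\mu j+n\lambda_- .
\label{res}
\end{equation}
These relations are analytic in $\mu$. None of them holds identically, because $\lambda_+\to\sqrt{18}$ and $\lambda_-/\mu\to\sqrt8$ as $\mu\to0$. Only finitely many can occur in a compact range of $\mu>0$. The resonant values of $\omega$ therefore form a discrete subset of $(1/4,\infty)$.

We conclude that the solutions on $W$ are
\begin{equation}
F=f_0\Delta^\sigma\,\mathcal F(\zeta_1,\zeta_2,\zeta_-,\zeta_+),\qquad
H=h_0\Delta^\tau\,\mathcal H(\zeta_1,\zeta_2,\zeta_-,\zeta_+),\qquad
\zeta_\pm=c_\pm\Delta^{\nu_\pm}.
\label{family}
\end{equation}
Here $\mathcal F$ and $\mathcal H$ are convergent power series with constant term 1, and their coefficients depend only on $\omega$. At a resonance, $c_\pm$ is replaced by a polynomial in $\ln\Delta$ whose only free coefficient is the constant one.

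The parameters $f_0,h_0,c_-,c_+,r_0$ are arbitrary, and the residual gauge freedom fixes $r_0=0$ and $h_0=1$. The other three are physical. Indeed, the metric determines its orbit in $W$, and the $\zeta$'s are coordinates on $W$.

\emph{There are no other solutions.} Take any $\omega\neq0$ and any solution that satisfies~\eqref{leading}. We assume nothing about its derivatives. By~\eqref{dict}, $\rd x/\rd\ln\Delta$ has a positive limit, and
\begin{equation*}
2\varphi-(2-\tau)\ln\Delta\qquad\text{and}\qquad2\psi-(\tau-1)\ln\Delta
\end{equation*}
converge. Thus $x\to-\infty$ and $\kappa,\eta\to0$. Moreover, there are $u_0,v_0>0$ such that, locally uniformly in $y$,
\begin{equation}
\int_x^{x+y}u\to u_0y,\qquad \int_x^{x+y}v\to v_0y .
\label{avg}
\end{equation}

We first show that $z$ is bounded, using a doubling argument of the type in~\cite{PQS}. Let $\|z\|$ be the largest of the quantities $|z_i|^{1/n_i}$, where $n_i$ is the weight of $z_i$. Suppose that $\|z(y_j)\|\to\infty$ for some $y_j\to-\infty$. Let $x_j$ maximise $(1-|x-y_j|)\|z(x)\|$ on $|x-y_j|\leqslant1$, and put $d_j=1-|x_j-y_j|$ and $\chi_j=\|z(x_j)\|$. Then $d_j\chi_j\to\infty$, and $\|z\|\leqslant2\chi_j$ for $|x-x_j|\leqslant d_j/2$.

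Rescale around $x_j$ so that $\|z\|=1$ there. A subsequence converges to a solution of~\eqref{sys} on the whole line with $\|z(0)\|=1$ and $\kappa=\eta=0$. By~\eqref{avg}, the integrals of $u$ and $v$ over every interval vanish for this limit. So $u=v=0$, and then~\eqref{sys} gives $X=Y=P=Q=0$. This contradicts $\|z(0)\|=1$.

Since $z$ is bounded, its translates have convergent subsequences as $x\to-\infty$. By~\eqref{avg} every limit has $u\equiv u_0$ and $v\equiv v_0$, and so it is the equilibrium with these values. The constraint then forces $\omega>1/4$ and $u_0=\mu v_0$. After a rescaling $z\to z_*$, and the solution lies in $W$. We have proved the following statement.

\begin{quote}
\emph{Solutions with the leading behaviour~\eqref{leading} exist if and only if $\omega>1/4$ and $\tau$ is given by~\eqref{exps}. For each such model and any $\gamma$, they are exactly the expansions~\eqref{family}, which converge for small $\Delta$ and have three physical parameters.}
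\end{quote}

All these solutions are singular, since $R\simeq-\tfrac32\rho(1+\mu)^{-2}h_0\Delta^{\tau-2}$. The singularity lies at $\bar r=0$ for $\omega>1$ and at $\bar r=\infty$ for $\omega<1$. For $\omega=1$ it is a sphere of finite radius $f_0$, with $\{\sigma,\tau\}=\{0,3/2\}$ and $\nu_\pm=(\sqrt{13}\pm1)/4$. This case extends the exact solution of~\cite{Kundt} to three parameters and to $\gamma\neq0$.

As an illustration, for $c_\pm=0$ and away from resonances the linear terms of $\mathcal H$ are (see Appendix~\ref{AppA})
\begin{equation}
\mathcal H=1+\frac{4(1+\mu)^2(\rho-2)}{15\rho^2-26\rho+4}\,\zeta_1
+\frac{(1+\mu)^2}{\mu^2(1+2\mu)}\left(1-\mu+\frac{36}{\rho^2-6\rho-4}\right)\zeta_2+\ldots
\label{first}
\end{equation}
For $\omega=841/81$, that is $\mu=7/3$, they contribute $\frac{4000}{9303f_0^2}\Delta^{8/5}$ and $-\frac{113950\gamma}{57477\beta}\Delta^2$ to $H$. Both agree with the example in~\cite{GK}. The many vanishing coefficients noticed there are explained by~\eqref{zeta12}, since only products of $\Delta^{3/10}$ and $\Delta^{7/10}$ can occur. In this model the new parameters enter with the exponents $\nu_\pm=(\sqrt{7401}\pm\sqrt{93})/(20\sqrt{29})$.

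\section{The subfamily with rational exponents}
\label{Sec4}

For $\tau=p/q$, the recursion of~\cite{GK} has a unique solution unless some positive integer $N$ satisfies
\begin{equation}
2\big[N^4+9(p-q)^2(p-2q)^2\big](2p^2-6pq+5q^2)=N^2(28p^4-156p^3q+334p^2q^2-324pq^3+121q^4).
\label{dioph}
\end{equation}
This is Eq.~\eqref{char} with $\mu=(2q-p)/(p-q)$ and $\lambda=2(1+\mu)N/q$. We now show that $\lambda_\pm$ are irrational for every rational $\mu>0$, so that~\eqref{dioph} has no solutions.

If one of $\lambda_\pm$ is rational then both are, because $\lambda_+\lambda_-=12\mu$. Let $\ord$ denote the exponent of 2 in a rational number, and put $e=\ord\mu$. Then $\ord\lambda_++\ord\lambda_-=2+e$. The last expression in~\eqref{char} gives
\begin{equation*}
\ord\Sigma=1\quad(e>0),\qquad \ord\Sigma=2\quad(e=0),\qquad \ord\Sigma=1+2e\quad(e<0),
\end{equation*}
where for $e=0$ we used $\mu^2\equiv1 \pmod 8$. On the other hand, $\Sigma=\lambda_+^2+\lambda_-^2$. If $\ord\lambda_+=\ord\lambda_-$, this implies $\ord\Sigma=3+e$, which fits none of the three cases. Otherwise $\ord\Sigma=2\min(\ord\lambda_\pm)$, which is even and smaller than $2+e$. Evenness requires $e=0$, but then $\ord\Sigma=2+e$. Both alternatives are contradictory.

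Consequently, \emph{the recursion of~\cite{GK} never breaks down}. Irrationality also gives $\Pi_-=0$ and $\Pi_+(\zeta_1,\zeta_2,0)=0$. Hence the solutions~\eqref{family} with $c_\pm=0$ are convergent series in $\Delta^{1/q}$, and by uniqueness they are the series of~\cite{GK}. Since $\nu_\pm$ are irrational, smaller rational steps would not reveal $c_\pm$.

\section{Asymptotically flat solutions}
\label{Sec5}

We now assume $\omega\geqslant1$ and $m^2>0$, so that neither massive field is tachyonic, and we use units with $m=1$. Asymptotic flatness requires the removal of two growing Yukawa modes, and we shall prove that this can be done within the family~\eqref{family}.

Near the horizon of a large mass, the Schwarzschild metric is close to Rindler space, which has $k=0$. We therefore study planar solutions that join $z_*$ to Rindler space. A degree argument continues them from $\omega=1$ to all larger $\omega$, and then deforms them into spherical solutions. Below, $\omega$ ranges over an arbitrary compact interval $I=[1,\bar\omega]$, and all constants are uniform on $I$.

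\emph{The exterior.} Divide each variable of weight $n$ by $\eta^{n/2}$ and mark the result with a hat. In terms of the proper distance, $\rd\ell=e^\varphi\rd x$, the seven variables $\hat z$ obey~\eqref{sys} with $\eta=1$ and with a term $-n\hat u\hat z_i$ added to $\rd\hat z_i/\rd\ell$. Near the equilibrium $\hat z=0$ the constraint can be solved for $\hat\kappa$, which is of second order. The remaining six equations linearise to
\begin{equation*}
\partial_\ell\hat u=\hat X,\quad \partial_\ell\hat X=-\hat P,\quad \partial_\ell\hat P=-\hat X,\qquad
\partial_\ell\hat v=\hat Y,\quad \omega\,\partial_\ell\hat Y=\hat v-\hat Q,\quad \partial_\ell\hat Q=0 .
\end{equation*}
The eigenvalues are $0,0,\pm1,\pm\omega^{-1/2}$. Define
\begin{equation}
a=\hat u+2\hat v=\partial_\ell\ln\sqrt H,\qquad b=\hat u-\hat v=\partial_\ell\ln F,\qquad\text{so that}\qquad \partial_\ell\hat\kappa=-2b\hat\kappa .
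\label{ab}
\end{equation}
The Ricci-flat solutions form an exact centre manifold $\mathcal N$ with coordinates $(a,b)$. On it
\begin{equation}
\hat X=0,\quad \hat Y=-2ab,\quad 3\hat\kappa=b(2a+b),\qquad \partial_\ell a=-a(a+2b),\quad \partial_\ell b=b(a-b).
\end{equation}
Orbits with $a>0$ and $b\geqslant0$ remain small, because $a+2b$ decreases. The one with $b=0$ is Rindler space, with $a\simeq1/\ell$. Those with $b>0$ are Schwarzschild exteriors, whose mass $M$ is given by
\begin{equation}
\frac1{(2M)^2}=G(a,b)\equiv\frac{b(2a+b)^3}{4a^2}.
\label{mass}
\end{equation}

We use the centre-stable manifold theorem and its invariant foliation~\cite{Fenichel} in the following form. In a small neighbourhood $U$ of $\hat z=0$ there are $C^1$ maps $\Xi:U\to\mathbb R^2$ and $\pi:U\to\mathcal N$, continuous in $\omega$. The map $\Xi$ is a submersion whose zero set is a centre-stable manifold, and on this set $\pi$ is the projection along the stable fibres. An orbit that stays close enough to $0$ for all later $\ell$ has $\Xi=0$, and its projection also stays close to $0$. Conversely, suppose that $\Xi(\hat z)=0$ and that the orbit of $\pi(\hat z)$ stays close to $0$. Then the two orbits, and their first variations, differ by $O(e^{-\epsilon\ell})$, with uniform constants and $\epsilon>0$.

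\emph{Planar solutions.} We call a \emph{connection} a solution in $W$ with $\kappa=0$ and $u,v,\eta>0$ that approaches the Rindler orbit exponentially as $\ell\to\infty$. Along it $Q=Q_*$, and $\varphi$ increases from $-\infty$ to $\infty$. At the far end $\eta\sim\ell^{2/3}$ and $v,X\to0$. The ratio $u/v$ tends to $\mu$ at the core and to $1$ at the far end. A connection is called a \emph{layer} if
\begin{equation}
v\leqslant u\leqslant\rho v .
\label{cone}
\end{equation}

For $\kappa=0$, Eqs.~\eqref{sys} and~\eqref{constraint} imply
\begin{gather}
\omega v''=8\omega v^3+(\eta-2X)v-Q,\qquad X''=2u'X+2uX'+\eta X,
\label{second}\\
2Pu-2Qv+u'^2-\omega v'^2-(u^2+v^2)^2+4\omega v^4+\eta(u^2+v^2)=0 .
\label{energy}
\end{gather}
Suppose that $u/v$ has a critical point with value $c$, and put $w=u-cv$. In Appendix~\ref{AppA} we show that at this point
\begin{equation}
2\omega u\,w''=(c^2-\omega)\left\{2uP+\big[X+(1-c^2)v^2\big]^2\right\}+(c^2-1)^2(4\omega-c^2)v^4+(c^2-1)\eta u^2 .
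\label{key}
\end{equation}
This identity will prevent solutions from leaving the region~\eqref{cone} as $\omega$ varies.

\emph{Bounds.} Every connection satisfies
\begin{equation}
0<P<P_*,\qquad 0<X\leqslant\rho,\qquad v\leqslant1 .
\label{bounds}
\end{equation}
The signs follow from the trace equation, as in the no-hair argument of~\cite{LPPS}. Since $\hat X'=-P/\eta$ and $P'=-\eta^2\hat X$, the product $\hat XP$ strictly decreases. If it reached zero, $\hat X^2$ would increase from then on and could not tend to zero. So $X$ and $P$ stay positive, and $P$ decreases from $P_*$.

Now suppose that $\theta=\sup\max(v,\sqrt{X/\rho})$ exceeds 1. By the limits at the two ends, the supremum is attained. If it is attained by $v$, then~\eqref{second} gives $\omega v''\geqslant Q_*(\theta^3-1)>0$ at a maximum, which is impossible. If it is attained by $X$, then $X'=0$ gives $u=P/(2X)\leqslant\mu\theta^{-2}$, and $X''\leqslant0$ gives $u'\leqslant0$. Thus
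\begin{equation}
\rho\theta^2=X\leqslant u^2+v^2\leqslant\mu^2\theta^{-4}+\theta^2 ,
\label{theta}
\end{equation}
which means $\theta\leqslant1$. This proves~\eqref{bounds}.

For a layer we also have $u\leqslant\rho$, and then~\eqref{energy} yields $v'^2\leqslant C(1+\eta)$. Therefore $z$ is uniformly bounded on bounded ranges of $\eta$, and
\begin{equation}
|\hat z|\leqslant C\eta^{-1/2}\qquad\text{for}\quad\eta\geqslant1 .
\label{decay}
\end{equation}

\emph{The set of layers is compact.} First, $v$ has a uniform positive lower bound on each bounded range of $\eta$. Otherwise a limit of layers would be a local solution with $v\geqslant0$ that vanishes at an interior point. There~\eqref{second} gives $\omega v''=-Q_*<0$, which is impossible at a minimum.

Second, $z\to z_*$ as $\eta\to0$, uniformly over all layers. Since $u\geqslant v$ is bounded below, $P_*-P=\int\eta X\,\rd x\leqslant C\eta$ for $\eta\leqslant1$. Any limit of points on layers with $\eta\to0$ thus lies on a solution defined for all $x$, with $\eta=0$, $P=P_*$, $Q=Q_*$, and with the above bounds in non-strict form. On the compact set of all such solutions, $\min(v,\sqrt{X/\rho})$ attains a least value $\theta$.

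If this value is attained by $v$, then $0\leqslant\omega v''\leqslant Q_*(\theta^3-1)$. If it is attained by $X$, then $2uX=P_*$ and $u'\geqslant0$, so~\eqref{theta} holds with the inequalities reversed. In both cases $\theta\geqslant1$. Together with~\eqref{bounds} this forces $v\equiv1$ and $X\equiv\rho$, and the limit point is $z_*$.

It follows that every sequence of layers has a subsequence whose limit lies in $W$, exists for all $\varphi$, and satisfies $v>0$, \eqref{cone} and $\hat z\to0$. Any planar solution with these properties is a layer. To see this, note that it is exponentially close to an orbit in $\mathcal N$ that tends to $0$. On that orbit $\hat\kappa$ decays exponentially, so it vanishes by~\eqref{ab}, and $b(2a+b)=0$. The case $a=b=0$ is excluded because $\varphi$ is unbounded. The case $b=-2a\neq0$ has $a\simeq-1/(3\ell)$ and is excluded because $u+2v>0$. Only the Rindler orbit remains.

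\emph{The matching map.} Choose $\eta_0$ so small that all layers are close to $z_*$ for $\eta\leqslant\eta_0$. Using~\eqref{decay}, choose $\eta_1$ so large that they are all well inside $U$ for $\eta\geqslant\eta_1$. Near $z_*$, the section $\eta=\eta_0$ of $W$ has three coordinates $\xi$, which we take to depend continuously on $\omega$. One of them is $\kappa$, which may have either sign. Follow the orbit of $\xi$ up to $\eta=\eta_1$, call the endpoint $\hat z_1$, and define
\begin{equation}
\Phi(\omega,\xi)=\big(G(\pi(\hat z_1)),\ \Xi(\hat z_1)\big)\in\mathbb R^3 .
\end{equation}
The domain of $\Phi$ is the open set on which $u>0$ along the way, $\hat z_1\in U$, and $\pi(\hat z_1)$ has $a>|b|$. The layers form a compact set $\mathcal L\subset I\times\mathbb R^3$ of zeros of $\Phi$.

We claim that every zero with $\omega\in I$ that is close enough to $\mathcal L$ belongs to $\mathcal L$. The orbit of any zero approaches the Rindler orbit exponentially. Then $b$ is integrable and $\hat\kappa\to0$, so~\eqref{ab} gives $\kappa=0$. If the zero is close to a layer, its orbit has $u,v>0$, and its ratio $u/v$ is uniformly close to that of the layer. This follows from continuous dependence near $z_*$ and on bounded intervals, and from the uniform estimate $b/a=O(\ell e^{-\epsilon\ell})$ at the far end. In particular, the orbit is a connection and obeys~\eqref{bounds}. It remains to check~\eqref{cone}.

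On a layer, $\sup u/v<\rho$. Indeed, the limits $\mu$ and $1$ are smaller than $\rho$. At an interior maximum with $c=\rho$ we would have $c^2=4\omega$, and~\eqref{key} would give $w''>0$. The upper bound in~\eqref{cone} therefore holds for nearby zeros.

Suppose that a nearby zero has $c=\inf u/v<1$. Since $\mu\geqslant1$, the infimum is attained, and there $w''\geqslant0$. But $\omega-c^2\geqslant1-c^2$, so~\eqref{key} gives
\begin{equation*}
2\omega u\,w''\leqslant-(1-c^2)\,v^4\left[\frac{X^2+\eta u^2}{v^4}-4\omega(1-c^2)\right].
\end{equation*}
The fraction has a uniform positive lower bound: $X/v^2$ is close to $\rho$ for $\eta\leqslant\eta_0$, while $\eta u^2/v^4\geqslant c^2\eta_0$ for $\eta\geqslant\eta_0$. Also, $c\to1$ as the zero approaches $\mathcal L$. Hence $w''<0$, a contradiction, and the claim is proved.

\emph{The degree.} By the claim, $\mathcal L$ has a bounded open neighbourhood in $I\times\mathbb R^3$ whose closure lies in the domain of $\Phi$ and contains no other zero. The Brouwer degree of $\Phi(\omega,\cdot)$ on the slices of this neighbourhood is then independent of $\omega$~\cite{Deimling}. In Appendix~\ref{AppB} we show that for $\omega=1$ there is exactly one layer, and that it is a non-degenerate zero. So the degree is $\pm1$ for every $\omega\in I$.

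A map of non-zero degree attains all sufficiently small values. In particular, the equation $\Phi=\big((2M)^{-2},0,0\big)$ has a solution for every sufficiently large $M$. By~\eqref{mass}, its orbit starts at $z_*$ and approaches the Schwarzschild orbit of mass $M$ exponentially. On the latter $\hat\kappa\simeq1/(3\ell^2)$, so our orbit has $\kappa>0$ and describes a metric with $k=1$. Its functions $F=(3\hat\kappa)^{-1/2}$ and $H=\exp(2\int a\,\rd\ell)$ approach the Schwarzschild ones exponentially, once $t$ is normalised. As $\bar\omega$ was arbitrary, we have established the global result.

\begin{quote}
\emph{For every model with $\omega\geqslant1$ and $\gamma/\beta>0$ there is an $M_0$ with the following property. For each $M>M_0$, the family~\eqref{family} contains a solution that extends to $r_0<r<\infty$ with $F,H>0$, and that approaches the Schwarzschild metric of mass $M$ exponentially in the proper distance.}
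\end{quote}

The local degree at $\omega=1$ is stable under small changes of $\omega$ of either sign. The same conclusion therefore holds for $\omega$ slightly below 1, where the inner end is a singular boundary.

The sign argument for~\eqref{bounds} does not involve $\kappa$, so these solutions have $R<0$ everywhere. Furthermore, the proper distance from the core to $\eta=\eta_1$ and the constants in the exponential estimate for $\hat z$ are bounded independently of $M$. The departure from the Schwarzschild geometry is thus concentrated in a shell whose proper thickness is set by the couplings. A similar behaviour was found numerically for the 2-2-holes~\cite{HoldomRen}, which have a different core.

\section{Summary and closing remarks}

Table~\ref{Tab1} collects our results. The family with coupling-dependent exponents is present in every model with $\omega>1/4$. It has as many physical parameters as the Schwarzschild-like family $(-1,-1)_0$~\cite{LPPS}, and it cannot be enlarged further. Its members cannot be asymptotically flat black holes, as noted in~\cite{GK}, but they do include asymptotically flat horizonless objects of arbitrarily large mass.

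\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Models & Family & Interpretation & Parameters & Count & Asymptotically flat members\\
\hline\hline
$\omega>1$ & $(s_*,2-3s_*)_0$ & singular core & $f_0,h_0,c_-,c_+,r_0$ & $5\to3$ & all large $M$\\
\hline
$\omega=1$ & $\{\sigma,\tau\}=\{0,3/2\}$ & singular sphere & $f_0,h_0,c_-,c_+,r_0$ & $5\to3$ & all large $M$\\
\hline
$1/4<\omega<1$ & $(s_*,2-3s_*)_\infty$ & singular boundary & $f_0,h_0,c_-,c_+,r_0$ & $5\to3$ & all large $M$, for $\omega$ near 1\\
\hline
\end{tabular}
\caption{All solutions with the leading behaviour~\eqref{leading}. The arrow denotes the removal of the two gauge parameters. The last column lists the cases proved in Sec.~\ref{Sec5} and assumes $\gamma/\beta>0$.}
\label{Tab1}
\end{table}

Several global questions remain open. Our proof gives no value for $M_0$, and it does not show that the solution of a given mass is unique. It does not cover the whole range $1/4<\omega<1$, where the lower bound in~\eqref{cone} fails. We have also not studied stability under time-dependent perturbations, which would be needed before regarding these solutions as black hole mimickers.

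\appendix

\section{Derivation of Eqs.~(\ref{first}) and~(\ref{key})}
\label{AppA}

The eigenvector of~\eqref{sys} at $z_*$ that is sourced by $\kappa$ has $\lambda=2$ and $\delta v=3(\rho-2)\kappa/(15\rho^2-26\rho+4)$. The one sourced by $\eta$ has $\lambda=2\mu$, $\delta u=-\eta/(4\mu)$ and $\delta v=3\eta/[\mu^2(\rho^2-6\rho-4)]$. By~\eqref{JFH}, a mode $e^{\lambda x}$ contributes
\begin{equation*}
\delta\mathcal H=\frac{2\left[(\lambda-2)\,\delta u+2(\lambda+\mu)\,\delta v\right]}{\lambda(\lambda+2+2\mu)} .
\end{equation*}
At this order $3\kappa=4(1+\mu)^2\zeta_1$ and $\eta=4(1+\mu)^2\zeta_2$, which gives~\eqref{first}.

For~\eqref{key}, put $D=1+c^2$. At the critical point we have $u=cv$, $u'=cv'$ and $X=cv'+Dv^2$. Equations~\eqref{sys}, \eqref{second} and~\eqref{energy} then give
\begin{align*}
u''&=2cDv^3-P-2vv',\\
\omega v''&=(8\omega-2D)v^3-2cvv'+\eta v-Q,\\
2Qv&=2uP+(c^2-\omega)v'^2+(4\omega-D^2)v^4+D\eta v^2 .
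\end{align*}
Eliminating $Q$ from $w''=u''-cv''$, we find
\begin{equation*}
2\omega u\,w''=(c^2-\omega)\left(2uP+c^2v'^2+4cv^2v'\right)+c^2\left[4\omega(D-3)+D(4-D)\right]v^4+(c^2-1)\eta u^2 .
\end{equation*}
Completing the square and using $cv'+2v^2=X+(1-c^2)v^2$ yields~\eqref{key}.

\section{The layer for $\omega=1$}
\label{AppB}

Here $\mu=1$, $\rho=2$ and $Q_*=4$. If a layer had $c=\sup u/v>1$, this would be an interior maximum with $c\leqslant2$, and~\eqref{key} would give $w''>0$. So every layer has $u=v$, and hence $X=Y$. The constraint becomes $P=4-\eta v$. With a dot for $\rd/\rd\varphi$, the system~\eqref{sys} is then equivalent to
\begin{equation}
\dot v=\frac Xv-2v,\qquad \dot X=2X+\eta-\frac4v,\qquad \dot\eta=2\eta .
\label{red}
\end{equation}
This is the planar version of the equation for Kundt metrics with $\alpha=3\beta$ derived in~\cite{Kundt}.

The system~\eqref{red} is cooperative: $\dot v$ increases with $X$, and $\dot X$ increases with $v$. It therefore preserves the componentwise order of solutions $(v,X)$. At $\eta=0$ the point $(v,X)=(1,2)$ is a saddle, with unstable direction $(1,3+\sqrt{13})$. For small $\eta_0$, the section $\eta=\eta_0$ of the local unstable manifold of~\eqref{red} is thus an arc of positive slope. One end of the arc has $v>1$, $X>2$, and the other has $v<1$, $X<2$.

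\emph{Existence.} As long as $X,P>0$, the quantity $\eta v=4-P$ increases and stays below 4, while $\hat X$ decreases. The solution therefore continues until $X$ or $P$ vanishes. These two cannot vanish together, because they obey a homogeneous linear system, and each crosses zero transversally. Hence the points of the arc for which $X$ vanishes first, and those for which $P$ does, form disjoint open sets.

The upper end belongs to the second set. Indeed, the region $v\geqslant1$, $X\geqslant2$ is forward invariant, and there $\eta v\geqslant\eta$ must reach 4. For the lower end, take first $\eta_0=0$. The region $v<1$, $X<2$ is then forward invariant, with $\dot X\leqslant2(X-2)$, and $\dot v\geqslant-2v$ while $X\geqslant0$. So $X$ crosses zero with $v>0$ and $P=4$. By continuity, the lower end belongs to the first set for small $\eta_0$.

As the arc is connected, one of its points has $X,P>0$ for all $\varphi$. For this solution $v<4/\eta$, and $(\eta v)^2$ is bounded with derivative $2\eta^3\hat X$. The decreasing function $\hat X$ must then tend to zero, so $\hat z\to0$. As shown in Sec.~\ref{Sec5}, such a solution is a layer.

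\emph{Uniqueness.} Two distinct layers would lie on the same arc, so they would be ordered, say $v_1>v_2$ and $X_1>X_2$ for all $\varphi$. Then
\begin{equation}
\frac{\rd}{\rd\varphi}\big(\hat X_1-\hat X_2\big)=\frac4\eta\left(\frac1{v_2}-\frac1{v_1}\right)>0 ,
\label{uniq}
\end{equation}
which contradicts $\hat X_{1,2}\to0$.

\emph{Non-degeneracy.} A vector in the kernel of $\partial\Phi/\partial\xi$ generates a variation $\delta z$ of the layer, at fixed $\varphi$, that vanishes as $\varphi\to-\infty$. It is tangent to $\Xi=0$, and its projection is tangent to the Rindler orbit. Up to a displacement along the layer, it therefore decays exponentially in $\ell$. On the layer $\hat\kappa=b=0$ and $\partial_\ell\hat X$ is exponentially small. Thus $\delta\hat\kappa$, $\delta b$ and $\delta\hat X$ all decay exponentially. By~\eqref{ab}, $\delta\hat\kappa$ is constant, so it is zero.

Put $V=\delta(u-v)$ and $Z=\delta(X-Y)$. Linearising~\eqref{sys} and~\eqref{constraint} gives $V'=Z-2vV$ and
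\begin{equation*}
Z'=2XV+4vZ+\delta(Q-P-\eta v),\qquad v\,\delta(Q-P-\eta v)=(4-2vX)V+(X-2v^2)Z .
\end{equation*}
Hence
\begin{equation}
(\eta V)'=\eta Z,\qquad vZ'=4V+(X+2v^2)Z .
\end{equation}
This system is again cooperative. Its limit at the core is a saddle with unstable direction $(V,Z)\propto(1,3+\sqrt{13})$. A non-zero solution that vanishes at the core therefore has $VZ>0$ throughout, and $|\eta V|$ increases. Then $|\delta b|=|V|\eta^{-1/2}\geqslant C\eta^{-3/2}\sim1/\ell$ at large $\ell$, which contradicts exponential decay. So $V=Z=0$.

The variation is now a solution of the linearisation of~\eqref{red}, tangent to the arc. If it were non-zero, $\delta v$ and $\delta X$ would keep a common sign, and the linearised form of~\eqref{uniq} would make $|\delta\hat X|$ increase. This contradicts its decay. The kernel is therefore trivial.

\begin{thebibliography}{99}

\bibitem{Stelle77} K.~S.~Stelle, \emph{Renormalization of higher-derivative quantum gravity}, Phys. Rev. D \textbf{16}, 953 (1977).

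\bibitem{Stelle78} K.~S.~Stelle, \emph{Classical gravity with higher derivatives}, Gen. Rel. Grav. \textbf{9}, 353 (1978).

\bibitem{LPPS} H.~L\"u, A.~Perkins, C.~N.~Pope and K.~S.~Stelle, \emph{Spherically symmetric solutions in higher-derivative gravity}, Phys. Rev. D \textbf{92}, 124019 (2015), arXiv:1508.00010.

\bibitem{GK} B.~L.~Giacchini and I.~Kol\'a\v{r}, \emph{Neglected solutions in quadratic gravity}, arXiv:2509.07317.

\bibitem{BH} J.~D.~Barrow and S.~Hervik, \emph{On the evolution of universes in quadratic theories of gravity}, Phys. Rev. D \textbf{74}, 124017 (2006), arXiv:gr-qc/0610013, Sec.~3.4.

\bibitem{Kundt} B.~L.~Giacchini, I.~Kol\'a\v{r}, V.~Pravda and A.~Pravdov\'a, \emph{Static spherically symmetric Kundt vacuum solutions of higher-derivative gravities}, arXiv:2605.14658, Eqs.~(3.38) and~(3.41).

\bibitem{HoldomRen} B.~Holdom and J.~Ren, \emph{Not quite a black hole}, Phys. Rev. D \textbf{95}, 084034 (2017), arXiv:1612.04889.

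\bibitem{Daas} J.~Daas, K.~Kuijpers, F.~Saueressig, M.~F.~Wondrak and H.~Falcke, \emph{Probing quadratic gravity with the Event Horizon Telescope}, arXiv:2204.08480.

\bibitem{SZ} S.~Silveravalle and A.~Zuccotti, \emph{The phase diagram of Einstein--Weyl gravity}, arXiv:2210.13877.

\bibitem{GJ} K.~Goldstein and V.~Jejjala, \emph{A computer assisted existence proof for a non-Schwarzschild black hole in Einstein--Weyl gravity}, arXiv:2609.21797.

\bibitem{Podolsky} J.~Podolsk\'y, R.~\v{S}varc, V.~Pravda and A.~Pravdov\'a, \emph{Black holes and other exact spherical solutions in quadratic gravity}, Phys. Rev. D \textbf{101}, 024027 (2020), arXiv:1907.00046.

\bibitem{FelsTorre} M.~E.~Fels and C.~G.~Torre, \emph{The principle of symmetric criticality in general relativity}, Class. Quant. Grav. \textbf{19}, 641 (2002).

\bibitem{CFL} X.~Cabr\'e, E.~Fontich and R.~de la Llave, \emph{The parameterization method for invariant manifolds I}, Indiana Univ. Math. J. \textbf{52}, 283 (2003).

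\bibitem{Arnold} V.~I.~Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed. (Springer, 1988), Ch.~5; Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on Analytic Differential Equations} (AMS, 2008), Sec.~5.

\bibitem{PQS} P.~Pol\'a\v{c}ik, P.~Quittner and P.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139}, 555 (2007).

\bibitem{Fenichel} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations \textbf{31}, 53 (1979); S.-N.~Chow, X.-B.~Lin and K.~Lu, \emph{Smooth invariant foliations in infinite dimensional spaces}, J. Differential Equations \textbf{94}, 266 (1991).

\bibitem{Deimling} K.~Deimling, \emph{Nonlinear Functional Analysis} (Springer, 1985), Ch.~1.

\end{thebibliography}

\end{document}
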